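\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}^*}
\newcommand{\cls}{\mathcal{C}}
\newcommand{\Ptab}{P_{\mathrm{tab}}}
\newcommand{\ptab}{p_{\mathrm{tab}}}
\newcommand{\Pctw}{P_{\mathrm{ctw}}}
\newcommand{\pctw}{p_{\mathrm{ctw}}}
\newcommand{\pkt}{p_{\mathrm{KT}}}
\newcommand{\KT}{\mathrm{KT}}

\title{Catching Up on Every Sequence:\\
{\em A Solution to the AIC-BIC Dilemma for Context Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
BIC, Bayesian model averaging and context tree weighting charge about $\frac12\ln n$ for each parameter of a Markov model. When the best model grows with the sample size, this costs a logarithmic factor in the risk. For independent data the switch distribution is known to avoid that factor. We remove it for all context tree models and all data sequences over a finite alphabet. We construct a code in which a parameter costs half the logarithm of its own likelihood ratio statistic, up to lower order terms. It follows that, for every stationary source, the cumulative risk is at most an absolute constant times $\sum_{i\le n}\min_S\{D_S+d(S)/i\}$, where $D_S$ is the approximation error of the tree $S$ and $d(S)$ is its dimension. No mixing, continuity or positivity condition is needed, and there is no bound on the depth. We prove a matching minimax lower bound for every rate of approximation, and show that context tree weighting does not attain it. Model selection based on the same code is strongly consistent. The code length and the selected tree can be computed in $O(n\log n)$ operations.
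\end{abstract}

\section{Introduction: The Catch-Up Phenomenon for Dependent Data}

Methods for model selection tend to fall into two groups. Those that resemble BIC find the true model if there is one. Those that resemble AIC predict at the optimal rate if there is none. Van Erven, Gr\"unwald and de Rooij \cite{EGR08,EGR12} traced the slower rate of the first group to the \emph{catch-up phenomenon}: Bayes keeps predicting with a small model until a larger one has recovered the loss it made while its parameters were being learned. Their switch distribution changes models sooner. They showed that it is consistent and that it attains the minimax cumulative risk in several problems of density estimation and regression.

Their motivating example is English text, modelled by Markov chains of different orders. Their minimax results, however, are for independent observations. They also ask for a computationally manageable method when the number of models is exponential in the sample size. Both difficulties arise for \emph{context trees} \cite{Ris83}, the Markov models of variable order that are standard in data compression. In this paper we resolve the dilemma for these models.

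\subsection{Moving the Minimum Inside the Sum}

Let $x$ be a sequence of length $n$. For a context tree $S$ with $d(S)$ parameters, let $L_S(x)$ be minus the maximized log-likelihood. Akaike's heuristic says that, after $i$ observations, predicting with $S$ costs about $L_S(x)/n+d(S)/(2i)$ per symbol. A Bayesian mixture such as context tree weighting (CTW) \cite{WST95,Wil98} competes with the best \emph{single} tree. Up to terms of order $d(S)$, its guarantee is
\begin{equation}\label{eq:outside}
 \min_S\ \sum_{i=1}^n\Big\{\frac{L_S(x)}n+\frac{d(S)}{2\max(i,d(S))}\Big\}.
\end{equation}
If there were no catching up to do, one could use the best tree at \emph{each} sample size. Our main result is that this is possible. We construct a distribution $\ptab$ such that, for every $\varepsilon\in(0,1]$, every $n$ and every sequence $x$ of length $n$,
\begin{equation}\label{eq:inside}
 -\ln\ptab(x)\ \le\ \sum_{i=1}^n\ \min_S\Big\{\frac{L_S(x)}n+d(S)\Big(\frac{1+\varepsilon}{2i}+\frac{C_\varepsilon}n\Big)\Big\}+8\ln(n+1).
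\end{equation}
The minimum is over all context trees, and $C_\varepsilon$ depends on $\varepsilon$ only. For sources whose memory decays exponentially, passing from \eqref{eq:outside} to \eqref{eq:inside} improves the cumulative risk from $n^\gamma(\ln n)^{1-\gamma}$ to the optimal $n^\gamma$, where $\gamma$ depends on the speed of decay.

The usual analysis of switching does not give \eqref{eq:inside}. It compares with the actual risks of the estimators, and for dependent data these need not obey Akaike's heuristic. A context may be absent for a long time and then occur very often. In fact, for Markov chains with $d$ parameters and at least three states, the minimax risk at time $i\gg d$ has order $(d/i)\ln(i/d)$ \cite{HJW23}.

We therefore do not encode the sequence from left to right. As in compression by substring enumeration \cite{DB10,DY11}, we encode the counts of its letters, then the counts of its pairs, and so on. Each step fills in a contingency table whose margins are already known. If a table departs only slightly from independence, then the departure is cheap to describe, however large the counts are.

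\subsection{Organization}

Section~\ref{sec:def} defines the table distribution, and Section~\ref{sec:cons} states that it is consistent (Theorem~\ref{thm:cons}). In Section~\ref{sec:rates} we prove \eqref{eq:inside} (Theorem~\ref{thm:main}) and derive the risk bound for stationary sources (Theorem~\ref{thm:risk}). Section~\ref{sec:minimax} shows that this bound gives the minimax rate for every approximation class (Theorem~\ref{thm:minimax}) and that CTW is slower. Section~\ref{sec:comp} deals with computation, and Section~\ref{sec:earlier} with earlier work. The argument that leads to \eqref{eq:inside} is in the main text, apart from one calculation with Stirling's formula. The remaining proofs are in Appendix~\ref{sec:proofs}.

\section{The Table Distribution for Model Selection and Prediction}\label{sec:def}

\subsection{Preliminaries}

Let $A$ be an alphabet with $m\ge2$ letters, and put $\nu=(m-1)^2$. Code lengths are in nats, and $0\ln0=0$. The letters $C$ and $c$ denote positive constants that may change from line to line. They are absolute unless we say otherwise.

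Fix $x=x_1\ldots x_n\in A^n$ and write $x^k=x_1\ldots x_k$. For a word $w$, let $N_w$ be its number of occurrences in $x$. The empty word $\lambda$ has $N_\lambda=n+1$. Put $N_{w\cdot}=\sum_{b\in A}N_{wb}$.

We identify a \emph{context tree} with its set of internal nodes. This is a finite set $S$ of words such that $as\in S$ with $a\in A$ implies $s\in S$. Its \emph{leaves} are the words in $\partial S=\{as:a\in A,s\in S\}\setminus S$; the empty tree has the single leaf $\lambda$. Every infinite past ends in exactly one leaf. The model associated with $S$ says that the distribution of the next letter depends on that leaf only, so its dimension is
\[
 d(S)=(m-1)|\partial S|=m-1+\nu|S|.
\]
Markov chains of order $k$ correspond to the tree $A^{<k}$ of all words shorter than $k$. The maximum likelihood code length is
\[
 L_S=L_S(x)=\sum_{u\in\partial S}H(u),\qquad H(u)=\sum_{b\in A}N_{ub}\ln\frac{N_{u\cdot}}{N_{ub}}.
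\]
Letters whose context reaches beyond the start of $x$ are not charged in $L_S$. Our code does have to pay for them. With $\Delta_s=H(s)-\sum_aH(as)\ge0$ we have
\begin{equation}\label{eq:additive}
 L_S=H(\lambda)-\sum_{s\in S}\Delta_s .
\end{equation}

\subsection{Contingency Tables}

Let $T$ be a table of nonnegative integers with row sums $r_a$, column sums $c_b$ and total $t$. Define
\[
 f(T)=\frac{\prod_ar_a!\,\prod_bc_b!}{t!\,\prod_{a,b}T_{ab}!},\qquad
 G(T)=\sum_{a,b}T_{ab}\ln\frac{t\,T_{ab}}{r_ac_b}.
\]
On the tables with given margins, $f$ is a probability mass function: the hypergeometric distribution of Fisher's exact test. The statistic $G$ is the log-likelihood ratio against independence.

To each word $s$ we attach the $m\times m$ table $T_s(x)=(N_{asb})_{a,b\in A}$, and we write $G_s=G(T_s(x))$. This statistic measures how much the letter before $s$ says about the letter after $s$. It equals $\Delta_s$ except for a boundary effect.

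We need a bet against $f$ that wins almost $e^{G}$, whatever the margins. Let
\[
 \psi(u)=\tfrac12\ln(1+u)+3\ln\ln(e+u),\qquad u\ge0.
\]
This function is nonnegative, increasing and concave. For a $2\times2$ table put
\[
 B(T)=\frac{e^{G(T)-\psi(G(T))}}{Z},\qquad Z=\sum_{T'}f(T')\,e^{G(T')-\psi(G(T'))},
\]
where $T'$ ranges over the tables with the same margins as $T$. For an $m\times m$ table we use the classical partition into $2\times2$ tables \cite{Lan49}. Number the letters $1,\ldots,m$ and put
\begin{equation}\label{eq:split}
 B(T)=\prod_{a,b<m}B(T^{ab}),\qquad
 T^{ab}=\begin{pmatrix}T_{ab}&T_{a,>b}\\ T_{>a,b}&T_{>a,>b}\end{pmatrix},
\end{equation}
where a subscript such as ${>}b$ denotes summation over that range.

\begin{lemma}[Betting Lemma]\label{lem:bet}
For all margins, $\sum_Tf(T)B(T)\le1$, the sum being over the $m\times m$ tables with those margins. Every such table satisfies
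\[
 G(T)-\nu\,\psi\big(G(T)/\nu\big)-C\nu\ \le\ \ln B(T)\ \le\ G(T)+C\nu .
\]
\end{lemma}

The size of the counts does not appear in these bounds. The next lemma shows that the bets for different words may be multiplied, even though their tables are computed from the same data.

Write $x$ on a circle, followed by a new symbol $\diamond$, and let $A_\diamond=A\cup\{\diamond\}$. For a word $w$ over $A_\diamond$, let $M_w$ be the number of the $n+1$ positions on the circle at which $w$ starts. If $w$ does not contain $\diamond$ then $M_w=N_w$, and otherwise $M_w\le1$. Put $F_k=\prod_{w\in A_\diamond^k}M_w!$. A \emph{class of order $k$} is the set of all sequences in $A^n$ with given counts $(M_w)_{|w|=k+1}$. Both $F_k$ and $F_{k+1}$ are constant on such a class.

\begin{lemma}[Product Lemma]\label{lem:prod}
Let $\cls$ be a class of order $k\ge0$, and let $U$ be a finite set of words over $A$ of length at least $k$. Then
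\[
 \sum_{x\in\cls}\ \prod_{s\in U}B(T_s(x))\ \le\ \frac{F_k}{F_{k+1}} .
\]
For $k=0$ the right-hand side equals $(n+1)|\cls|$.
\end{lemma}

\begin{proof}
For $s\in A_\diamond^j$ consider the extended table $\tau_s=(M_{asb})_{a,b\in A_\diamond}$. Its row sums are the $M_{as}$ and its column sums are the $M_{sb}$. So the counts of length $j+1$ determine the margins of all these tables, and the tables determine the counts of length $j+2$. For $s\in A^j$, the $A\times A$ block of $\tau_s$ is $T_s$.

Suppose an extended table is drawn from $f$. Given its row $\diamond$ and its column $\diamond$, the block $T$ has fixed margins and probability proportional to $1/\prod T_{ab}!$, so it is again hypergeometric. By Lemma~\ref{lem:bet}, $f(\tau)B(T)$ therefore has total mass at most one, for any margins.

Now start from the counts of length $k+1$ that define $\cls$. For $j=k,k+1,\ldots$ in turn, generate the tables $\tau_s$ with $|s|=j$ independently given their margins. Use $f(\tau)B(T)$ if $s\in U$ and $f(\tau)$ otherwise. Stop once $j$ exceeds $n$ and the lengths of the words in $U$. This procedure has total mass at most one, and different sequences correspond to different outcomes. For the outcome that corresponds to $x$, the definition of $f$ gives
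\[
 \prod_{s\in A_\diamond^j}f(\tau_s)=\frac{F_{j+1}^2}{F_jF_{j+2}} .
\]
Since $F_j=1$ for $j>n$, the product over $j\ge k$ telescopes to $F_{k+1}/F_k$. This outcome thus has mass $(F_{k+1}/F_k)\prod_{s\in U}B(T_s(x))$, which proves the inequality. Finally, $F_0=(n+1)!$, and a class of order zero has $n!/F_1$ elements.
\end{proof}

\subsection{The Table Distribution}

Let $\pkt$ be the Krichevsky--Trofimov distribution, that is, the Jeffreys mixture of the i.i.d.\ sources. It is constant on classes of order zero, and it satisfies \cite{KT81,Cat04}
\begin{equation}\label{eq:kt}
 -\ln\pkt(x)\le H(\lambda)+\tfrac{m-1}2\ln n+\ln m .
\end{equation}
For $0<\alpha\le1/m$ let $w_\alpha(S)=\alpha^{|S|}(1-\alpha)^{|\partial S|}$. This is the distribution of the almost surely finite tree in which each node is split independently with probability $\alpha$. Our prior is
\[
 \pi_n(S)=\tfrac12\,w_{\alpha_n}(S)+\tfrac12\,(n+1)^{-4}\,w_{1/m}(S),\qquad
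 \alpha_n=e^{-\kappa_n}/m,\quad\kappa_n=(\ln(n+1))^{2/3}.
\]
The first term is responsible for consistency and the second for the rate of convergence.

\begin{definition}[Table distribution]
For $x\in A^n$ and a context tree $S$, let
\[
 p_n(x,S)=\pi_n(S)\,\frac{\pkt(x)}{n+1}\,\prod_{s\in S}B(T_s(x)),\qquad p_n(x)=\sum_Sp_n(x,S).
\]
\end{definition}

By Lemma~\ref{lem:prod} with $k=0$ we have $\sum_xp_n(x)\le1$. Hence $-\ln p_n(x)$ and $-\ln p_n(x,S)$ are code lengths.

For model selection we use the posterior $\pi_n(S\mid x)=p_n(x,S)/p_n(x)$. Let $\hat S(x)$ be a tree that maximizes $p_n(x,S)$ when $\pi_n(S)$ is replaced by the larger of its two terms. The posterior probability of this tree is at least half the largest one.

For prediction we need a single distribution on infinite sequences. Normalize $p_N$, extend it by independent uniform letters, and call the result $P_N$. Let $\Ptab=\sum_{N\ge1}P_N/(N(N+1))$. Its marginals satisfy
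\begin{equation}\label{eq:horizon}
 \ptab(x)\ge p_n(x)/(n+1)^2\qquad(x\in A^n),
\end{equation}
and its conditional probabilities form a prediction strategy that does not need to know $n$.

\section{Consistency}\label{sec:cons}

Let $P^*$ be a stationary source on $A$ with entropy rate $h$. Let $h_S$ be the conditional entropy of a letter given the leaf of $S$ in which its past ends. The \emph{approximation error}
\[
 D_S=h_S-h
\]
is the smallest Kullback--Leibler divergence per letter from $P^*$ to the model $S$. By the chain rule, $D_S=\sum_{s\notin S}I_s$. Here $I_s\ge0$ is $P^*(s)$ times the mutual information between the letters before and after an occurrence of $s$. So if $D_S=0$ for some tree, there is a smallest such tree $S^*$, which consists of the words with $I_s>0$ and their suffixes.

\begin{theorem}[Consistency of the table distribution]\label{thm:cons}
Let $P^*$ be stationary and ergodic, with $D_S=0$ for some context tree $S$. Then, with $P^*$-probability one, $\pi_n(S^*\mid X^n)\to1$, and $\hat S(X^n)=S^*$ for all large $n$.
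\end{theorem}

There is no exceptional set of parameters, transition probabilities may vanish, and all finite trees are candidates at every sample size.

\section{Risk Convergence Rates}\label{sec:rates}

\subsection{Individual Sequences}

\begin{theorem}[Code length of the table distribution]\label{thm:main}
Let $n\ge1$ and $x\in A^n$.
\begin{enumerate}
\item[(a)] For every context tree $S$,
\[
 -\ln p_n(x,S)\le L_S+\nu\sum_{s\in S}\psi(G_s/\nu)+\tfrac{m-1}2\ln n+C\,d(S)+6\ln(n+1).
\]
\item[(b)] Inequality \eqref{eq:inside} holds for every $\varepsilon\in(0,1]$. It also holds with $-\ln p_n(x)$ or $\min_S\{-\ln p_n(x,S)\}$ on the left.
\end{enumerate}
\end{theorem}

Part (a) replaces the BIC penalty of $\frac12\ln n$ per parameter by about $\frac12\ln(1+G_s/\nu)$. The two agree to first order when $G_s$ grows linearly in $n$. In a nonparametric problem, however, most parameters of the best tree are typically only just significant, and each of those now costs a constant. The next lemma shows that a penalty of this form amounts to switching between trees at the best possible times.

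\begin{lemma}[Switching Lemma]\label{lem:switch}
For $c>0$ there is a constant $C_c$ such that, for all $c'\ge0$ and $x\in A^n$,
\[
 \min_S\Big\{L_S+c\nu\sum_{s\in S}\ln\Big(1+\frac{\Delta_s}\nu\Big)+c(m-1)\ln n+c'd(S)\Big\}
 \le\sum_{i=1}^n\min_S\Big\{\frac{L_S}n+d(S)\Big(\frac ci+\frac{2c'+C_c}n\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\bar c=\max(c,1)$ and $b=c'+c\ln\bar c+1$, and put
\[
 a_i=\frac c{\min(i,n/2)}+\frac{2b}n\ \le\ \frac ci+\frac{2c+2b}n .
\]
Let $S_i$ be a tree of smallest size among the minimizers of $Q_i(S)=L_S/n+a_id(S)$. These trees are nested, as in cost-complexity pruning \cite{BFOS84}. Indeed, unions and intersections of trees are trees, and if $a_i\ge a_j$ then \eqref{eq:additive} gives
\[
 Q_i(S_i\cap S_j)-Q_i(S_i)=\sum_{s\in S_i\setminus S_j}\Big(\frac{\Delta_s}n-a_i\nu\Big)\le Q_j(S_j)-Q_j(S_i\cup S_j)\le0,
\]
which forces $S_i\subseteq S_j$. So $S_1\subseteq\dots\subseteq S_n$, and $S_i=S_n$ for $i\ge n/2$.

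For $s\in S_n$ let $i_s\le\lceil n/2\rceil$ be the first $i$ with $s\in S_i$. For $u\ge0$ and $0<y\le1$ we have $\ln(1+u)\le yu+\ln(1/y)$. Apply this with $y=i_s/(\bar cn)$, and use $\Delta_s\le n\ln m\le n\nu$:
\[
 c\nu\ln\Big(1+\frac{\Delta_s}\nu\Big)+c'\nu
 \ \le\ \frac{i_s-1}n\Delta_s+\nu\Big(c\ln\frac n{i_s}+b\Big)
 \ \le\ \frac{i_s-1}n\Delta_s+\nu\sum_{i=i_s}^na_i .
\]
In the same way, $(m-1)(c\ln n+c')\le(m-1)\sum_{i=1}^na_i$. By \eqref{eq:additive},
\[
 L_{S_n}+\sum_{s\in S_n}\frac{i_s-1}n\Delta_s=\frac1n\sum_{i=1}^nL_{S_i}.
\]
Adding up, the expression on the left of the lemma, evaluated at $S_n$, is at most $\sum_iQ_i(S_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the boundary effect $\Delta_s-G_s$. Row $a$ of $T_s$ has maximum likelihood code length $H(as)$. Hence $G_s=H'(s)-\sum_aH(as)$, where $H'(s)$ is the maximum likelihood code length of the column sums. The column sums equal the $N_{sb}$, except that one observation is missing if $sb$ is a prefix of $x$. For $N\ge1$ the increment $N\ln N-(N-1)\ln(N-1)$ increases with $N$ and lies in $[\ln N,1+\ln N]$. So $\Delta_s=G_s$ unless $s=x^k$ for some $k<n$, in which case
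\[
 0\le\Delta_s-G_s\le1+\ln\big(N_{x^k}/N_{x^{k+1}}\big).
\]
These logarithms are nonnegative, and their sum over $0\le k<n$ is $\ln(n+1)$. With \eqref{eq:additive} we obtain
\begin{equation}\label{eq:boundary}
 H(\lambda)-\sum_{s\in S}G_s\le L_S+|S|+\ln(n+1).
\end{equation}
Next,
\[
 -\ln\pi_n(S)\le\ln2+4\ln(n+1)+|S|\ln m+\frac{|\partial S|}{m-1}\le4\ln(n+1)+C\,d(S).
\]
Part (a) follows from this bound, \eqref{eq:kt}, \eqref{eq:boundary} and the lower bound of Lemma~\ref{lem:bet}.

For (b), note that $\psi(G_s/\nu)\le\frac{1+\varepsilon}2\ln(1+\Delta_s/\nu)+C_\varepsilon$. Minimize (a) over $S$, apply Lemma~\ref{lem:switch} with $c=(1+\varepsilon)/2$, and use \eqref{eq:horizon}.
\end{proof}

The coefficient $\frac12$ in \eqref{eq:inside} cannot be lowered. This follows from Rissanen's lower bound \cite{Ris84}, applied to a fixed tree that is large enough to make the term $8\ln(n+1)$ negligible.

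\subsection{Stationary Sources}

The risk and the cumulative risk of a prediction strategy $\bar P$ are
\[
 r_i(P^*,\bar P)=\E\,D\big(P^*(\cdot\mid X^{i-1})\,\big\|\,\bar P(\cdot\mid X^{i-1})\big),\qquad
 R_n(P^*,\bar P)=\sum_{i=1}^nr_i(P^*,\bar P)=\E\ln\frac{p^*(X^n)}{\bar p(X^n)} .
\]

\begin{theorem}[Oracle inequality]\label{thm:risk}
There is an absolute constant $C$ such that, for every finite alphabet, every stationary source $P^*$ and every $n$,
\[
 R_n(P^*,\Ptab)\ \le\ \E[-\ln\ptab(X^n)]-nh\ \le\ C\sum_{i=1}^n\min_S\Big\{D_S+\frac{d(S)}i\Big\}.
\]
\end{theorem}

\begin{proof}
The entropy of $X^n$ is at least $nh$, which gives the first inequality. Extend the source to the infinite past, and let $U_t$ be the leaf of $S$ in which the past of $X_t$ ends. By the definition of maximum likelihood, $L_S(X^n)\le\sum_{t=1}^n-\ln P^*(X_t\mid U_t)$, so $\E L_S(X^n)\le nh_S$. Take expectations in \eqref{eq:inside} and move them inside the minima:
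\[
 \E[-\ln\ptab(X^n)]-nh\le\sum_{i=1}^n\min_S\Big\{D_S+d(S)\Big(\frac{1+\varepsilon}{2i}+\frac{C_\varepsilon}n\Big)\Big\}+8\ln(n+1).
\]
Take $\varepsilon=1$. Since $d(S)\ge1$, the sum in the theorem is at least $\ln(n+1)$, so it absorbs the last term.
\end{proof}

\section{Risk Convergence Rates, Lower Bounds}\label{sec:minimax}

\subsection{Minimax Rates for All Approximation Classes}

Let $m\ge\delta_0\ge\delta_1\ge\dots\ge0$ be any nonincreasing sequence. The upper limit is no restriction, because $D_S\le\ln m$. Consider the model classes
\begin{align*}
 \M_{\rm order}(\delta)&=\{P^*\text{ stationary}:\ D_{A^{<k}}\le\delta_k\text{ for all }k\ge0\},\\
 \M_{\rm tree}(\delta)&=\{P^*\text{ stationary}:\ \min\nolimits_{|\partial S|\le m^k}D_S\le\delta_k\text{ for all }k\ge0\}.
\end{align*}
The first prescribes how fast the conditional entropies converge to the entropy rate. The second contains the first and allows trees of any shape and depth. Put
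\[
 \Phi_n(\delta)=\sum_{i=1}^n\min_{k\ge0}\Big\{\delta_k+\frac{m^k}i\Big\}.
\]

\begin{theorem}[Minimax cumulative risk]\label{thm:minimax}
There are constants $c_m,C_m>0$, depending on $m$ only, such that for every $\delta$, every $n$, and $\M$ equal to either $\M_{\rm order}(\delta)$ or $\M_{\rm tree}(\delta)$,
\[
 c_m\Phi_n(\delta)\ \le\ \inf_{\bar P}\sup_{P^*\in\M}R_n(P^*,\bar P)\ \le\ \sup_{P^*\in\M}R_n(P^*,\Ptab)\ \le\ C_m\Phi_n(\delta).
\]
\end{theorem}

Thus one strategy, which does not know $\delta$, is minimax up to a constant for all these classes and all sample sizes. For example, $\Phi_n\asymp\ln n$ if $\delta_k$ is eventually zero, and $\Phi_n\asymp n/(\ln n)^\beta$ if $\delta_k=(k+1)^{-\beta}$. The analogue of a class of densities with smoothness $\sigma>0$ is
\begin{equation}\label{eq:geom}
 \delta_k=m^{-2\sigma k},\qquad\text{for which}\qquad\Phi_n\asymp n^\gamma,\quad\gamma=\frac1{2\sigma+1}.
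\end{equation}
In this case we also obtain the optimal risk at each individual sample size. Following \cite{HJW23,HJiW24}, we average over the length of the past that is used:
\[
 \tilde p(a\mid x^{n-1})=\frac1n\sum_{i=1}^n\ptab(a\mid x_{n-i+1}\ldots x_{n-1}).
\]

\begin{corollary}\label{cor:inst}
For every $\sigma>0$, with $\delta$ as in \eqref{eq:geom} and $\M$ as in Theorem~\ref{thm:minimax},
\[
 \sup_{P^*\in\M}r_n(P^*,\tilde P)\ \asymp\ \inf_{\bar P}\sup_{P^*\in\M}r_n(P^*,\bar P)\ \asymp\ n^{-2\sigma/(2\sigma+1)} .
\]
\end{corollary}

\subsection{Comparison to Bayesian Model Averaging}

The logarithmic factor in \eqref{eq:outside} is really incurred. Let $m=2$ and pad $x$ on the left with any fixed infinite past. The CTW distribution of unbounded depth is
\[
 \pctw(x)=\sum_Sw_{1/2}(S)\prod_{u\in\partial S}\KT_u(x),
\]
where $\KT_u(x)$ is the Krichevsky--Trofimov probability of the letters of $x$ whose past ends in $u$.

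\begin{proposition}\label{prop:ctw}
For $m=2$, $\sigma>0$ and $\delta$ as in \eqref{eq:geom}, there is a $c_\sigma>0$ such that, for all large $n$,
\[
 \sup_{P^*\in\M_{\rm order}(\delta)}R_n(P^*,\Pctw)\ge c_\sigma\,n^\gamma(\ln n)^{1-\gamma}.
\]
\end{proposition}

For $\sigma=1$ this is the rate $n^{1/3}(\ln n)^{2/3}$ that is suggested in \cite{EGR08} for Bayesian averaging of histograms.

\section{Efficient Computation of the Table Distribution}\label{sec:comp}

The sum over trees can be evaluated by a recursion like that of CTW. For $\alpha\le1/m$, the quantity $\sum_Sw_\alpha(S)\prod_{s\in S}B(T_s)$ is the value $W_\lambda$ given by
\begin{equation}\label{eq:rec}
 W_s=1-\alpha+\alpha\,B(T_s)\prod_{a\in A}W_{as},
\end{equation}
with $W_s=1$ if $s$ does not occur in $x$. We count arithmetic operations, exponentials and logarithms at unit cost.

\begin{theorem}\label{thm:algo}
For fixed $m$, both $p_n(x)$ and $\hat S(x)$ can be computed in $O(n\log n)$ operations.
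\end{theorem}

This covers model selection and the code length of a given sequence. Prediction with $\Ptab$ requires sums over continuations of the data, and we do not know how to compute these in polynomial time. A different mixture can be computed sequentially, at the price of a term $\ln\ln n$ per parameter.

\begin{proposition}\label{prop:seq}
For each $n$ there is a distribution $q_n$ on $A^n$, with conditional probabilities computable in time polynomial in $n$ for fixed $m$, such that for all $x\in A^n$
\[
 -\ln q_n(x)\le\sum_{i=1}^n\min_S\Big\{\frac{L_S}n+d(S)\Big(\frac4i+\frac{C\ln\ln(n+2)}n\Big)\Big\}.
\]
\end{proposition}

\section{Relevance and Earlier Work}\label{sec:earlier}

\subsection{Earlier Approaches for Context Trees}

Consistency alone is well understood. BIC is strongly consistent for context trees \cite{CT06}, even without a bound on the depth \cite{Gar06}. What is new in Theorem~\ref{thm:cons} is that it holds for a code that also satisfies \eqref{eq:inside}.

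The guarantees for arbitrary sequences that we know of all charge a logarithm of the sample size per parameter, or more. This is so for CTW and its Bayesian variants \cite{WST95,Wil98,Kon22} and for recent codes based on the Burrows--Wheeler transform \cite{Gar26}. Context tree switching \cite{VNHB12} applies the switch distribution at every node and often compresses better than CTW in experiments. Its proved bound is that of CTW plus an extra term.

Garivier and Lerasle \cite{GL11} prove oracle inequalities for context tree selection under a concentration condition. They verify it for mixing sources, where their penalty has the BIC form. Wu, Hosseini and Santhanam \cite{WHS18} study binary sources whose transition probabilities change by a relative amount of at most $2^{-\sigma k}$ when the last $k$ letters are kept fixed, and obtain the upper bound $O(n^\gamma\ln n)$. Stationary sources of this kind belong to $\M_{\rm order}(\delta)$ with $\delta$ as in \eqref{eq:geom}.

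\subsection{A Contradiction with Known Lower Bounds?}

Corollary~2 of \cite{WHS18} also states a lower bound of order $n^\gamma\ln n$, which would conflict with our upper bound. That corollary does not follow from their Theorem~1: at the depth $\ell=\gamma\log_2n$ that it uses, the terms of order $2^\ell\log n$ in the theorem cancel.

There is no conflict with the lower bound of \cite{HJW23}. It concerns one sample size at a time, and its worst-case source depends on that sample size. Theorem~\ref{thm:risk} shows that, for a fixed source, the excess over Akaike's heuristic does not accumulate beyond a constant factor. Yang's result \cite{Yan05} that consistency excludes the minimax rate also concerns the risk at a single sample size, in a parametric problem. We make no claim about that risk.

\subsection{Origins of the Construction}

Encoding word counts in order of length is the method of Dub\'e and Beaudoin \cite{DB10}. Dub\'e and Yokoo \cite{DY11} used hypergeometric probabilities in it and proved universality; see \cite{IAS14} for its redundancy on Markov sources of fixed order. Lemma~\ref{lem:prod} is essentially Kraft's inequality for that method, and is closely related to Whittle's formula \cite{Whi55}. Our contribution is the choice of bets, whose cost does not depend on the margins, and the resulting theorems.

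The connection between exact tests and code length goes back to Martin-L\"of \cite{ML74}, and in current terminology $B$ is a conditional e-value \cite{GHK24}. A penalty that depends on the logarithm of a test statistic appears, for linear regression, in the gMDL criterion of Hansen and Yu \cite{HY01}.

\subsection{Other Models for Dependent Data}

Inequality \eqref{eq:inside} fails for general nested models. Let $n=b^2$ and divide a binary sequence into $b$ blocks of length $b$. Model 0 is a fair coin. Model 1 has $b$ parameters: block $j$ is Bernoulli$(\theta_j)$ until its maximized log-likelihood ratio against the fair coin first reaches $g=\frac12\ln\ln b$, and is fair afterwards.

Under model 0 a block reaches $g$ with probability tending to one, by the Darling--Erd\H{o}s theorem \cite{DE56}. So, with probability tending to one, the maximized log-likelihood of model 1 exceeds that of model 0 by at least $bg/2$. Using model 1 for $i>n/2$, an analogue of \eqref{eq:inside} would give most sequences a code length of at most $n\ln2-bg/4+O(b)$. This contradicts Kraft's inequality. Some special structure is therefore needed. For context trees it is that the margins of each table are determined by the counts of shorter words.

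\section{Conclusion and Future Work}

For context trees the cost of catching up can be removed on every sequence. The resulting code selects the true tree when there is one, and it attains the minimax cumulative risk for every rate of approximation. Three questions remain.
\begin{enumerate}
\item Can a predictor that runs in polynomial time achieve \eqref{eq:inside}, without the factor $\ln\ln n$ of Proposition~\ref{prop:seq}?
\item We have not optimized the constants or run experiments. What is the exact minimax constant for the classes \eqref{eq:geom}, and how does the code compare with context tree switching on text?
\item Which other families of models for dependent data allow the minimum to be moved inside the sum?
\end{enumerate}

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:bet}}

\paragraph{Tables of size $2\times2$.}
Here $\sum_Tf(T)B(T)=1$ by definition, and we must show that $c\le Z\le C$. The lower bound holds because $u-\psi(u)$ is bounded below. For the upper bound we prove that
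\begin{equation}\label{eq:local}
 Y(g):=\sum_{T:\,G(T)\le g}f(T)e^{G(T)}\le C\sqrt g\,\ln(eg)\qquad(g\ge1).
\end{equation}
This suffices, since it gives
\[
 Z\le Y(1)+\sum_{i\ge0}Y(2^{i+1})e^{-\psi(2^i)}\le C\sum_{i\ge0}(1+i)^{-2}.
\]

If a margin is zero there is only one table, and \eqref{eq:local} is trivial. Otherwise, permute and transpose so that the first row sum $r$ and the first column sum $q$ satisfy $r\le q\le t/2$. The entries are then $j$, $r-j$, $q-j$ and $t-r-q+j$, with $0\le j\le r$. Let $\mu=rq/t\le r/2$. Stirling's formula in the form $k!\asymp\sqrt{1+k}\,(k/e)^k$, valid for all $k\ge0$, gives
\[
 \big(f(T)e^{G(T)}\big)^2\le\frac C{1+j}\cdot\frac{1+r}{1+r-j}\cdot\frac{1+q}{1+q-j}\cdot\frac{1+t}{1+t-r-q+j}.
\]
The third factor is at most the second. The fourth is at most $4$ if $r\le t/4$. If $r>t/4$, then $\mu>t/16$ and the fourth factor is at most $16(1+\mu)/(1+j)$. In both cases
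\begin{equation}\label{eq:term}
 f(T)e^{G(T)}\le C\,\frac{1+r}{1+r-j}\cdot\frac{\sqrt{1+\mu+j}}{1+j}.
\end{equation}
The statistic $G$ is a sum of four nonnegative terms $y\ln(y/\bar y)-y+\bar y$, where $y$ is an entry and $\bar y$ is its expected value. The term of the first entry is at least $(\sqrt j-\sqrt\mu)^2$. So $G\le g$ implies $|\sqrt j-\sqrt\mu|\le\sqrt g$.

Suppose $\mu\ge25g$. Then $0.64\mu\le j\le1.44\mu\le0.72r$, and \eqref{eq:term} is at most $C/\sqrt\mu$. There are at most $1+4\sqrt{\mu g}$ values of $j$, so $Y(g)\le C\sqrt g$.

Suppose $\mu<25g$. Then $j\le36g$, and \eqref{eq:term} is at most $C\sqrt g\,\big(\frac1{1+j}+\frac1{1+r-j}\big)$. Each of the two fractions runs through at most $36g+1$ different terms of the harmonic series. This proves \eqref{eq:local}.

\paragraph{Tables of size $m\times m$.}
Both $G$ and $-\ln f$ have the form
\[
 \Gamma(T)=\sum_{a,b}\varphi(T_{ab})+\varphi(t)-\sum_a\varphi(r_a)-\sum_b\varphi(c_b).
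\]
By cancellation, any such function is the sum of its values on two smaller tables: the one in which rows $2,\ldots,m$ are merged, and the one from which row $1$ is deleted. The same holds for columns. Repeating this gives
\[
 G(T)=\sum_{a,b<m}G(T^{ab}),\qquad f(T)=\prod_{a,b<m}f(T^{ab}).
\]
The margins of $T^{ab}$ are determined by the margins of $T$ and by the entries $T_{a'b'}$, $a',b'<m$, that precede $T_{ab}$ in lexicographic order. Given these, $f(T^{ab})B(T^{ab})$ is a probability mass function for $T_{ab}$. Hence $\sum_Tf(T)B(T)\le1$. The bounds on $\ln B(T)$ follow by adding those for the $\nu$ tables in \eqref{eq:split} and using the concavity of $\psi$.\qed

\subsection{Proof of Theorem~\ref{thm:cons}}

In this proof constants may depend on $P^*$, and $n$ is large. Write $B_s=B(T_s(X^n))$, $w=w_{1/m}$, $\kappa=\kappa_n$ and $v(S)=\pi_n(S)\prod_{s\in S}B_s$. We must show that $\sum_{S\ne S^*}v(S)/v(S^*)\to0$ almost surely. Fix $k$ with $S^*\subseteq A^{<k}$, so that $P^*$ is a Markov chain of order $k$. Let
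\[
 J=\lceil4\ln(n+1)/(\kappa-1)\rceil,\qquad\text{so that}\qquad J\asymp(\ln n)^{1/3}=o(\kappa).
\]
The ratio $w_{\alpha_n}(S)/(w(S)e^{-\kappa|S|})$ lies between $1$ and $2e^{|S|}$. Therefore
\begin{equation}\label{eq:priorbounds}
 \pi_n(S^*)\ge c\,e^{-\kappa|S^*|},\qquad
 \pi_n(S)\le\begin{cases}2w(S)e^{-(\kappa-1)|S|}&\text{if }|S|<J,\\ 2w(S)(n+1)^{-4}&\text{if }|S|\ge J.\end{cases}
\end{equation}

\paragraph{Trees that do not contain $S^*$.}
By the ergodic theorem $G_s/n\to I_s$, so $n^{-1}\ln B_s\to I_s$ by Lemma~\ref{lem:bet}. If $S\not\supseteq S^*$, then $S^*\setminus S$ contains a word with $I_s>0$. Adding a node to a tree multiplies $\pi_n$ by at least $ce^{-\kappa}$. So, almost surely for large $n$, we have $v(S)\le e^{-cn}v(S\cup S^*)$ for all such $S$. The map $S\mapsto S\cup S^*$ is at most $2^{|S^*|}$-to-one. It therefore suffices to treat the trees $S\supsetneq S^*$.

\paragraph{Small trees.}
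We claim that, almost surely for large $n$,
\begin{equation}\label{eq:nullbets}
 \ln B_s\le CJ\qquad\text{for all }s\notin S^*\text{ with }|s|\le J.
\end{equation}
Such a word $s$ ends in a leaf $u$ of $S^*$. For each $a$, the letters that follow the successive occurrences of $as$ form an initial segment of an i.i.d.\ sequence with distribution $p=P^*(\cdot\mid u)$. Let $\hat p_{as}$ be their empirical distribution. Bounding relative entropy by $\chi^2$ gives
\[
 G_s\le\sum_aN_{as\cdot}D(\hat p_{as}\|p)\le C\max_{a,b}\frac{(N_{asb}-N_{as\cdot}p(b))^2}{N_{as\cdot}},
\]
where empty rows are omitted. Let $Z_j$ be the centred count of $b$ among the first $j$ letters of the i.i.d.\ sequence. By Hoeffding's maximal inequality, the probability that $Z_j^2\ge jy$ for some $j\in[2^i,2^{i+1})$ is at most $2e^{-y}$. For $2^{l-1}<n\le2^l$ we have $J\asymp l^{1/3}$. Take a union bound over $i\le l$, over $b$, and over the $\exp(O(l^{1/3}))$ words $as$. If $y$ is a large enough multiple of $l^{1/3}$, the resulting probabilities are summable in $l$. The Borel--Cantelli lemma and Lemma~\ref{lem:bet} now give \eqref{eq:nullbets}.

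All words in a tree $S$ are shorter than $|S|$. So \eqref{eq:priorbounds} and \eqref{eq:nullbets} give
\[
 \sum_{S\supsetneq S^*,\,|S|<J}\frac{v(S)}{v(S^*)}\le C\sum_{S\supsetneq S^*}w(S)\,e^{-(\kappa-1-CJ)|S\setminus S^*|}\le Ce^{-\kappa/2}\to0 .
\]

\paragraph{Large trees.}
Let $2\beta$ be the smallest positive probability of a word of length $k+1$. Let $\Omega_n$ be the set of $x\in A^n$ in which every word of length $k+1$ occurs either not at all or at least $\beta(n+1)$ times. Almost surely, $X^n\in\Omega_n$ for large $n$. The set $\Omega_n$ is a union of classes of order $k$, and $p^*$ is constant on each of them. We show that each class $\cls\subseteq\Omega_n$ satisfies
\begin{equation}\label{eq:classsize}
 |\cls|\ge\frac{\beta^{m^k}}{n+1}\cdot\frac{F_k}{F_{k+1}} .
\end{equation}

This is the last-exit argument behind Whittle's formula \cite{Whi55}. Fix $x\in\cls$. For each state $s\in A^k$ that occurs in $x$, list the symbols that follow its successive occurrences in $x\diamond$. The lists can be rearranged in $F_k/F_{k+1}$ ways. The fraction of rearrangements that keep the last symbol $b_s$ of every list is $\prod_sM_{sb_s}/M_s$. Each factor is at least $\beta$, except for the one with $b_s=\diamond$, which is at least $1/(n+1)$.

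Given such a rearrangement, start from $x^k$ and repeatedly append the next unused symbol in the list of the current state. Entrances and exits balance at each state, so the walk ends only when it reads $\diamond$. At that point the list of the final state is exhausted. If the list of a state is exhausted, then all transitions into that state have been used. Last exits lead from every state to the final state, as they do in $x$, so all lists are exhausted. Each rearrangement thus produces a different member of $\cls$, which proves \eqref{eq:classsize}.

Now let
\[
 V_n=\sum_{S\supseteq A^{<k}}w(S)\prod_{s\in S,\,|s|\ge k}B_s .
\]
By Lemma~\ref{lem:prod} and \eqref{eq:classsize}, $\E[V_n\mathbf 1\{X^n\in\Omega_n\}]\le C(n+1)$. By Markov's inequality and the Borel--Cantelli lemma, $V_n\le(n+1)^3$ almost surely for large $n$. The map $S\mapsto S\cup A^{<k}$ is boundedly many-to-one and changes $w$ by a bounded factor. Applying \eqref{eq:nullbets} to the words in $A^{<k}\setminus S^*$, and using \eqref{eq:priorbounds}, we get
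\[
 \sum_{S\supseteq S^*,\,|S|\ge J}\frac{v(S)}{v(S^*)}\le Ce^{\kappa|S^*|+CJ}(n+1)^{-4}V_n\le n^{-1+o(1)}\to0 .
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

The upper bound follows from Theorem~\ref{thm:risk}, because $|\partial S|\le m^k$ implies $d(S)\le(m-1)m^k$. It suffices to prove the lower bound for $\M_{\rm order}(\delta)$. Constants in this proof depend on $m$ only.

\paragraph{Reduction.}
Let $\Lambda\ge e$ be a large constant, to be chosen last. The integers $k\ge0$ with $n\delta_k\ge\Lambda m^k$ form a set $\{0,\ldots,K-1\}$, which may be empty. Put
\[
 V=\sum_{k<K}m^k\ln\frac{n\delta_k}{m^k}.
\]
Let $k(i)$ be the number of $k<K$ with $i\delta_k\ge m^k$. Then $\delta_{k(i)}\le m^{k(i)}/i+\Lambda m^K/n$, and
\[
 m^{k(i)}=1+(m-1)\sum_{k<K}m^k\,\mathbf 1\{i\delta_k\ge m^k\}.
\]
Using $k(i)$ in the $i$th term of $\Phi_n$ gives $\Phi_n\le\Lambda m^K+C(\ln(n+1)+V)$. If $K\ge1$, then $V\ge m^{K-1}\ln\Lambda$. So in all cases $\Phi_n\le C\Lambda(\ln(n+1)+V)$. The class contains the i.i.d.\ sources, whose minimax cumulative risk is at least $c\ln(n+1)$ \cite{KT81,Ris84}. It remains to prove a lower bound of $V/4$ when $K\ge1$.

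\paragraph{A family of sources.}
Let $\epsilon_k=2^{k-K}\sqrt{\delta_k/m}/800$. For $|s|<K$ let the $\theta_s$ be independent and uniform on $[-\epsilon_{|s|},\epsilon_{|s|}]$. Let $\chi:A\to\{-1,0,1\}$ equal $1$ at a letter $a_0$, equal $-1$ at another letter, and vanish elsewhere. Put $y_w=1$ for $|w|\le1$, and define recursively
\begin{equation}\label{eq:family}
 y_{asb}=\frac{y_{as}\,y_{sb}}{y_s}+\theta_s\chi(a)\chi(b)=:\frac{y_{as}\,y_{sb}}{y_s}\,(1+\xi_{asb}),\qquad|s|<K.
\end{equation}
We claim that $|\ln y_w|\le\zeta:=1/100$ for $|w|\le K+1$. Suppose this holds for all words shorter than $w$. Then each subword $v$ of $w$ of length $k+2$ has $|\xi_v|\le2\epsilon_k$. By \eqref{eq:family}, $\ln y_w$ is the sum of $\ln(1+\xi_v)$ over all occurrences in $w$ of subwords $v$ of length at least two. At most $K-k$ of these have length $k+2$. Hence $|\ln y_w|\le4\sum_{k<K}(K-k)\epsilon_k\le\zeta$, as claimed.

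Since $\chi$ sums to zero, the numbers $P_\theta(w)=m^{-|w|}y_w$ are consistent under summation over the first letter and over the last. They are therefore the block probabilities of a stationary Markov chain $P_\theta$ of order $K$. Its transition probabilities lie in $[e^{-2\zeta}/m,e^{2\zeta}/m]$. Bounding relative entropy by $\chi^2$ gives $\sum_{|s|=j}I_s\le4\epsilon_j^2$ for $j<K$, and $I_s=0$ for $|s|\ge K$. So $D_{A^{<k}}\le4\sum_{k\le j<K}\epsilon_j^2\le\delta_k$, and $P_\theta\in\M_{\rm order}(\delta)$.

\paragraph{Estimating $\theta$.}
Fix $\theta$, let $W_t=X_t\ldots X_{t+K}$, and put
\[
 \rho_t=\sum_{|w|=K+1}\mathrm{Cov}\big(\mathbf 1\{W_0=w\},\mathbf 1\{W_t=w\}\big)=P_\theta(W_t=W_0)-\sum_{|w|=K+1}P_\theta(w)^2 .
\]
For $t\ge1$, the event $W_t=W_0$ prescribes each of $K+1$ letters in terms of earlier ones. So both terms on the right are at most $(e^{2\zeta}/m)^{K+1}$. Also, the $(K+1)$-step kernel of the chain $(W_t)$ is at least $\eta=e^{-2\zeta(K+1)}$ times the uniform distribution. By Doeblin's argument, $|\rho_t|\le(1-\eta)^{\lfloor t/(K+1)\rfloor}$. The geometric mean of the two bounds gives
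\[
 \sum_{t\ge1}|\rho_t|\le2(K+1)\big(e^{3\zeta}/\sqrt m\big)^{K+1}\le C .
\]
If $\Lambda$ is large, then $n\ge\Lambda m^{K-2}\ge2K$. The empirical distribution $\hat P$ of the $n-K$ blocks $W_t$ in $X^n$ therefore satisfies
\[
 \E\sum_{|w|=K+1}\big(\hat P(w)-P_\theta(w)\big)^2\le C/n .
\]
Extend $\hat P$ to shorter words by summation, and let $\hat y_w$ be $m^{|w|}\hat P(w)$ clipped to $[e^{-\zeta},e^\zeta]$. By the Cauchy--Schwarz inequality, $\E\sum_{|w|=j}(\hat y_w-y_w)^2\le Cm^{j+K}/n$ for $j\le K+1$. By \eqref{eq:family},
\[
 \theta_s=y_{a_0sa_0}-y_{a_0s}\,y_{sa_0}/y_s,
\]
which is a Lipschitz function on this range. Substituting $\hat y$ gives an estimator $\hat\theta$ with
\[
 m^{-k}\sum_{|s|=k}\E(\hat\theta_s-\theta_s)^2\le Cm^K/n\qquad(k<K).
\]

\paragraph{The information bound.}
The minimax cumulative risk is at least the mutual information $I(\theta;X^n)$. This is at least the differential entropy of $\theta$ minus that of $\theta-\hat\theta$. Bounding the latter by the Gaussian entropy at each level $k$ gives
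\[
 I(\theta;X^n)\ge\sum_{k<K}m^k\Big(\ln(2\epsilon_k)-\frac12\ln\frac{Cm^K}n\Big)
 \ge\frac V2-C\sum_{k<K}m^k(K-k)\ge\frac V2-Cm^{K-1}.
\]
The last constant does not depend on $\Lambda$. Since $V\ge m^{K-1}\ln\Lambda$, the right-hand side is at least $V/4$ for large $\Lambda$.\qed

\subsection{Proof of Corollary~\ref{cor:inst}}

Constants may depend on $m$ and $\sigma$. Put $r'_n(P^*,\bar P)=\E[-\ln\bar p(X_n\mid X^{n-1})]-h\ge r_n(P^*,\bar P)$. By Jensen's inequality, stationarity and Theorem~\ref{thm:risk}, every $P^*\in\M_{\rm tree}(\delta)$ satisfies
\[
 r'_n(P^*,\tilde P)\le\tfrac1n\,\E[-\ln\ptab(X^n)]-h\le Cn^{\gamma-1}.
\]
Let $g(n)$ be the minimax value of $r'_n$ over $\M_{\rm order}(\delta)$. It is nonincreasing, because a predictor may ignore the first letter. For an integer $L\ge2$, Theorem~\ref{thm:minimax} gives
\[
 c(Ln)^\gamma\le\sum_{i\le Ln}g(i)\le Cn^\gamma+Ln\,g(n).
\]
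Taking $L$ large shows that $g(n)\ge cn^{\gamma-1}$. Finally, on $\M_{\rm order}(\delta)$ we have $r'_n-r_n\le\delta_{n-1}$, which is exponentially small.\qed

\subsection{Proof of Proposition~\ref{prop:ctw}}

Let $A=\{-1,1\}$. Let $K$ be the largest integer with $2^{K(2\sigma+1)}\le n/(2^{12}\ln n)$, and put $\epsilon=2^{-\sigma K}$. Then $2^K\asymp(n/\ln n)^\gamma$ and $n2^{-K}\epsilon^2\ge2^{12}\ln n$. Let $P^*$ be the stationary chain in which $X_t$ has conditional mean $\epsilon X_{t-K}$ given the past. Its blocks of length $K$ are uniform. So $D_{A^{<k}}\le\epsilon^2\le\delta_k$ for $k<K$, and $P^*\in\M_{\rm order}(\delta)$. We construct an event that is likely under $P^*$ and very unlikely under $\Pctw$.

\paragraph{A typical event.}
Put $K'=K+\lceil\log_2\log_2n\rceil$. For a word $u$, let $n_u$ and $\bar x_u$ be the number and the mean of the letters of $x$ whose padded past ends in $u$. For $|u|\ge K$ let $\epsilon_u=\pm\epsilon$ be the true conditional mean after $u$. Let $\Omega$ be the event that
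\[
 n_u\ge\tfrac14n2^{-|u|}\quad\text{and}\quad|\bar x_u-\epsilon_u|\le4\sqrt{(\ln n)/n_u}\qquad\text{whenever }K\le|u|\le K'.
\]
Given any past, the next $|u|$ letters spell $u$ with probability at least $2^{-|u|}(1-\epsilon)^{K'}=2^{-|u|}(1-o(1))$. Moreover, $n2^{-K'}/K'$ grows at least like a power of $n$. So the first condition holds with probability tending to one, by Chernoff's bound applied in each residue class of times modulo $K'$. The second follows from Hoeffding's inequality, with a union bound over at most $n$ words and $n$ values of $n_u$. The padding affects at most $K'$ letters, which is negligible in both conditions. Hence $P^*(\Omega)\to1$. From now on $x\in\Omega$ and $n$ is large.

\paragraph{Leaves of depth less than $K$.}
Let $|u|<K$. Let $P_u(x)$ be the product of the true transition probabilities, computed with the padded past, over the letters whose past ends in $u$. Write $D(y\|y')$ for the relative entropy between the distributions on $A$ with means $y$ and $y'$. Since $\KT_u$ is at most the maximum likelihood,
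\[
 \ln\frac{P_u}{\KT_u}\ge\sum_vn_v\big[D(\bar x_v\|\bar x_u)-D(\bar x_v\|\epsilon_v)\big],
\]
where $v$ runs over the $2^{K-|u|}$ words of length $K$ that end in $u$. On $\Omega$ we have $|\bar x_v-\epsilon_v|\le\epsilon/2$ and $n_vD(\bar x_v\|\epsilon_v)\le32\ln n$. Half of the $\epsilon_v$ have each sign. So for at least half of the $v$ we have $|\bar x_v-\bar x_u|\ge\epsilon/2$, and then $D(\bar x_v\|\bar x_u)\ge\epsilon^2/8$ by Pinsker's inequality. Hence
\begin{equation}\label{eq:shallow}
 \ln(P_u/\KT_u)\ge2^{K-|u|}\big(n2^{-K}\epsilon^2/64-32\ln n\big)\ge2^{K-|u|}\ln n .
\end{equation}

\paragraph{Subtrees rooted at depth $K$.}
There is a $\beta\in(0,1)$, depending on $\sigma$, such that $|\bar x_u|\le n^{-2\beta}$ and $n_u\ge n^{4\beta}$ for $K\le|u|\le K'$. The Jeffreys posterior for the mean at $u$ then has second moment at most $2n^{-4\beta}$. So it gives mass at least $\frac12$ to $[-n^{-\beta},n^{-\beta}]$, an interval of prior mass at most $n^{-\beta}$. Thus $\KT_u\le2n^{-\beta}\KT'_u$, where $\KT'_u$ is the mixture whose prior is conditioned on that interval.

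For $|v|=K$, let $Q_v$ be the CTW mixture over the subtrees rooted at $v$. The subtrees without a leaf of depth at most $K'$ have total weight at most $2^{-2^{K'-K}}\le1/n$. In every other subtree, replace $\KT_u$ by $\KT'_u$ at one such leaf. This shows that $Q_v\le3n^{-\beta}Q'_v$ on $\Omega$, where $Q'_v$ is a fixed mixture, of total weight at most one, of prediction strategies for the letters that follow $v$.

\paragraph{Conclusion.}
Cut the trees in the definition of $\pctw$ at depth $K$. Replace $\KT_u$ by $P_u$ at the leaves of smaller depth, and replace each $Q_v$ by $Q'_v$. The result is a function $q$ on $A^n$ with total mass at most one. The numbers $2^{K-|u|}$ sum to $2^K$ over the leaves of a cut tree. So \eqref{eq:shallow} gives $\pctw\le(3n^{-\beta})^{2^K}q$ on $\Omega$, and hence $\Pctw(\Omega)\le(3n^{-\beta})^{2^K}$. By the data processing inequality,
\[
 R_n(P^*,\Pctw)\ge P^*(\Omega)\ln\frac1{\Pctw(\Omega)}-\ln2\ge(\beta-o(1))\,2^K\ln n .
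\]
Since $2^K\asymp(n/\ln n)^\gamma$, this is the claim.\qed

\subsection{Proof of Theorem~\ref{thm:algo}}

Call $s$ \emph{branching} if $T_s$ has at least two nonzero rows. All other words have $B(T_s)=1$. The branching words are nodes of the suffix tree of the reversed sequence. So there are at most $n$ of them, and they and their tables can be found in time $O(n)$. We also tabulate $\ln k!$ for $k\le n$.

The normalizer $Z$ of a $2\times2$ table has at most one term more than its smaller row sum. In each table $T_s^{ab}$, one of the two rows does not involve the largest row of $T_s$. So $B(T_s)$ takes $O(1+l_s)$ operations, where $l_s$ is the total count outside the largest row. Fix a position in $x$ and lengthen its context one letter at a time. Whenever the position falls outside the largest row, the count of its context is at least halved. Hence $\sum_sl_s\le n\log_2n$.

Along a path of $j$ words that are not branching, \eqref{eq:rec} reduces to $W\mapsto1+\alpha^j(W-1)$. So $W_\lambda$ takes $O(n)$ further operations for each of the two values of $\alpha$. To find $\hat S$, replace the right-hand side of \eqref{eq:rec} by the larger of $1-\alpha$ and $\alpha B(T_s)\prod_aW_{as}$. A subtree without branching words then has value $1-\alpha$, and a path acts as $W\mapsto\max\{1-\alpha,(\alpha(1-\alpha)^{m-1})^jW\}$. Backtracking gives the maximizing tree.\qed

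\subsection{Proof of Proposition~\ref{prop:seq}}

Let $J=\lceil\frac12\log_2n\rceil$. For $0\le j\le J$, let $\mathcal V_j$ be the set of vectors in $(0,1]^m$ whose coordinates are multiples of $2^{-j}$. A vector $v$ represents the distribution $p_v(b)=v_b^2/\|v\|^2$.

Draw a tree from $w_{1/m}$, and attach a vector to each node and each leaf as follows. If the parent has vector $v$, give the pair $(j,v')$ with $v'\in\mathcal V_j$ the weight
\[
 \frac1{J+1}\prod_{b\in A}\frac1{3(1+|z_b|)^2},\qquad z_b=2^jv'_b-\lceil2^jv_b\rceil .
\]
These weights sum to at most one, and we normalize them. For the root, use $(1,\ldots,1)$ as the parent's vector. Predict each letter with the vector at its leaf, or uniformly if the past is too short to determine a leaf. Let $q_n$ be the resulting mixture. The marginal probability of a prefix is computed by the sum-product recursion over the at most $n^2+1$ words that occur in it and the at most $(2\sqrt n)^m$ vectors. This takes polynomial time.

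Fix $x$ and $S$. At a node or leaf $u$ with $N_{u\cdot}\ge1$, let $\hat p_u(b)=N_{ub}/N_{u\cdot}$. Take $j=\lceil\frac12\log_2N_{u\cdot}\rceil$, and round $\sqrt{\hat p_u}$ up to a vector $v\in\mathcal V_j$. If $N_{u\cdot}=0$, take $j=0$. For $v_b\ge\sqrt p$ we have $p\ln(p/v_b^2)-p+v_b^2\le2(v_b-\sqrt p)^2$. Together with $\ln\|v\|^2\le\|v\|^2-1$, this gives $N_{u\cdot}D(\hat p_u\|p_v)\le2m$. At most $|S|$ letters are predicted uniformly. So, given these vectors, the data cost at most $L_S+C\,d(S)$.

For $s\in S$, the $m^2$ integers $z$ that describe the children of $s$ satisfy
\[
 \sum z^2\le Cm^2+C\sum_aN_{as\cdot}\big\|\sqrt{\hat p_{as}}-\sqrt{\hat p_s}\big\|^2
 \le Cm^2+C\sum_aN_{as\cdot}D(\hat p_{as}\|\hat p_s)\le C(m^2+\Delta_s).
\]
By concavity and $m^2\le4\nu$, the vectors of these children cost at most $4\nu\ln(1+\Delta_s/\nu)+C\nu+m\ln(J+1)$. The vector at the root costs at most $4(m-1)\ln n+Cm+\ln(J+1)$, and the tree costs at most $C\,d(S)$. Now apply Lemma~\ref{lem:switch} with $c=4$ and $c'=C\ln\ln(n+2)$.\qed

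\end{document}
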